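\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Cohomogeneity one biharmonic hypersurfaces]{A short proof that cohomogeneity one biharmonic hypersurfaces of the Euclidean space are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Montaldo, Oniciuc and Ratto: a biharmonic hypersurface of $\R^n$ which is invariant under a cohomogeneity two group of isometries is minimal. Biharmonicity imposes a cubic relation on the tangent direction of the profile curve. We evaluate the cubic in a complex isotropic direction, where only two of its terms survive, and conclude by a divisibility argument for polynomials in one variable. The proof is local, treats all the actions at once, and needs neither resultants nor estimates.
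\end{abstract}

\subjclass[2020]{53A07, 53C42, 58E20}

\keywords{Biharmonic hypersurfaces, Chen's conjecture, cohomogeneity one, invariant algebraic curves}

\maketitle

\section{Introduction}\label{intro}

An isometric immersion $\varphi:M\to\R^n$ with mean curvature vector field $H$ is \emph{biharmonic}, in the sense of B.-Y.~Chen \cite{Chen}, when
$$
\Delta H=0\,,
$$
where $\Delta=-\diver\grad$ acts on each component. In variational terms, $\varphi$ is a critical point of the bienergy $\frac12\int_M|\Delta\varphi|^2\,dv_g$ (see \cite{Jiang}). Minimal immersions are biharmonic, and Chen's conjecture asserts the converse.

Let $M$ be a hypersurface with unit normal $\eta$ and shape operator $A$, and put $f=\trace A$. The Codazzi equation gives $\Delta\eta=\grad f+|A|^2\eta$. Hence the normal and tangent parts of $\Delta(f\eta)=0$ are the familiar equations
\begin{subequations}
\begin{gather}
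\Delta f+|A|^2f=0\,,\label{normal}\\
2A(\grad f)+f\grad f=0\,.\label{tangent}
\end{gather}
\end{subequations}

A group $G$ of isometries of $\R^n$ has \emph{cohomogeneity two} if its orbits of maximal dimension have codimension two. The compact groups of this kind were classified by Hsiang and Lawson \cite{HL}. Their invariant hypersurfaces are generated by plane curves, so \eqref{normal} and \eqref{tangent} become ordinary differential equations.

Chen's conjecture was proved for hypersurfaces of $\R^4$ by Hasanis and Vlachos \cite{HV}, and for hypersurfaces with at most two or three distinct principal curvatures by Dimitri\'c \cite{Dimitric} and Fu \cite{Fu} respectively. Montaldo, Oniciuc and Ratto treated the $SO(p)\times SO(q)$-invariant hypersurfaces in \cite{MOR-AMPA} and all the Hsiang--Lawson actions in \cite{MOR}. Holonomic hypersurfaces were treated by Bibi, Soret and Ville \cite{BSV}. In 2026 the conjecture was proved for all hypersurfaces by Wang \cite{Wang}, by Fu, Hong and Yang \cite{FHY}, and by Abraham, whose work we know only through the account in \cite{FHY}. Our purpose is to give a simpler proof of the main result of \cite{MOR}:

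\begin{theorem}\label{main}
A biharmonic hypersurface of $\R^n$, $n\geq3$, which is invariant under a cohomogeneity two group of isometries $G$ is minimal.
\end{theorem}

\begin{remark}
We start, as \cite{MOR} does following \cite{HV}, from a cubic relation on the slope of the profile curve. In \cite{MOR} the cubic is differentiated to obtain a quintic, the slope is eliminated by a resultant of degree up to $135$, and cones are examined separately. That argument needs the resultant to be a nonzero polynomial, which is not checked in the arXiv version of \cite{MOR} (see \cite{AFO} for the same issue in a related problem). The proofs in \cite{Wang,FHY} are analytic. They continue a solution of the reduced equations to its maximal interval and use a chain of estimates to exclude every possible behaviour at the endpoint.

Here these steps are replaced by the identity \eqref{key} and by the fact that a nonconstant polynomial does not divide its derivative. The reduction in Section~\ref{equivariant} is known, and the compact form \eqref{cubic} of the cubic appears in \cite[Proposition~2.4]{FHY}. The description of invariant algebraic curves by a divisibility relation is due to Darboux \cite{Darboux}, and restricting such a relation to an invariant line is a standard device. To our knowledge, the use of the isotropic directions for this purpose is new in the biharmonic problem.
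\end{remark}

Section~\ref{equivariant} derives the cubic relation. Section~\ref{proof} proves Theorem~\ref{main} for compact $G$, which is the setting of \cite{MOR} (compare \cite[Remark~3.1]{MORS}). Section~\ref{noncompact} is a supplement, not needed for the actions considered in \cite{MOR}: it adapts the argument to noncompact groups, and in fact to all hypersurfaces.

\section{Equivariant geometry of cohomogeneity two actions on $\R^n$}\label{equivariant}

Let $G$ be compact. We may assume that it is connected and fixes the origin. Its orbits are then those of the isotropy representation of a symmetric space of rank two, and we use their classical description (see \cite{HL,BCO}). There is a plane through the origin, which we identify with $\C$, that meets every orbit orthogonally. There are also positive integers $d$ and $m_0,\dots,m_{d-1}$ such that the real linear functions
$$
w_j(x+iy)=x\sin(j\pi/d)-y\cos(j\pi/d)\,,\qquad j=0,\dots,d-1\,,
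$$
have the following properties.
\begin{itemize}
\item[(a)] The orbit through $z\in\C$ is principal if and only if $w_j(z)\neq0$ for all $j$. The other orbits form a closed subset of $\R^n$ of codimension at least two.
\item[(b)] At such a point $z$, the shape operator of the orbit in the normal direction $v\in\C$ has the eigenvalues $-w_j(v)/w_j(z)$, counted $m_j$ times.
\end{itemize}
The actual values of $d$ and $m_j$ will not matter. Square brackets will denote sums weighted by the multiplicities, for instance
$$
[p]=\sum_j m_j\,p_j\,,\qquad [kp^2]=\sum_j m_j\,k_j\,p_j^2\,.
$$

Let $M$ be a $G$-invariant hypersurface. By (a), an open dense part of $M$ is locally swept out by the orbits through a \emph{profile curve} $z(s)$ in $\C$ which avoids the lines $w_j=0$. We take $|\dot z|=1$ and $\eta=i\dot z$, define the curvature $\kappa$ by $\ddot z=i\kappa\dot z$, and put
\begin{equation}\label{pk}
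p_j=\frac{w_j(\dot z)}{w_j(z)}\,,\qquad k_j=-\,\frac{w_j(i\dot z)}{w_j(z)}\,.
\end{equation}
Differentiation gives
\begin{equation}\label{system}
\dot p_j=-p_j^2-\kappa k_j\,,\qquad \dot k_j=(\kappa-k_j)\,p_j\,.
\end{equation}
We have $A\dot z=\kappa\dot z$, and by (b) the other principal curvatures of $M$ are the $k_j$. Again by (b), the invariant unit vector field $T$ on $M$ which extends $\dot z$ has divergence $[p]$. Thus
\begin{equation}\label{data}
f=\kappa+[k]\,,\quad |A|^2=\kappa^2+[k^2]\,,\quad \grad f=\dot f\,T\,,\quad \Delta f=-\ddot f-[p]\dot f\,.
\end{equation}

\begin{proposition}\label{reduction}
If $M$ is biharmonic and not minimal, then along some arc of a profile curve
\begin{equation}\label{trace}
[k]=-3\kappa\neq0
\end{equation}
and $E(p,k)=0$, where $E$ is the homogeneous cubic polynomial
\begin{equation}\label{cubic}
E(p,k)=9[kp^2]-6[k][k^2]+3\big([k][p^2]-[p][kp]\big)-[k]\big([p]^2+[k]^2\big)\,.
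\end{equation}
\end{proposition}

\begin{proof}
Choose an arc on which $f\neq0$. By \eqref{normal}, $f$ is not constant there, so we may also assume $\dot f\neq0$. Then \eqref{tangent} gives $f=-2\kappa$. By \eqref{data}, this proves \eqref{trace} and turns \eqref{normal} into
\begin{equation}\label{second}
\ddot\kappa+[p]\dot\kappa=\kappa^3+\kappa[k^2]\,.
\end{equation}
Differentiating \eqref{trace} twice by means of \eqref{system}, we find
\begin{align*}
3\dot\kappa&=[kp]-\kappa[p]\,,\\
3\ddot\kappa&=2\kappa[p^2]-2[kp^2]-\kappa[k^2]-3\kappa^3-[p]\dot\kappa\,.
\end{align*}
Hence \eqref{second} reads
$$
[kp^2]+2\kappa[k^2]-\kappa[p^2]-[p]\dot\kappa+3\kappa^3=0\,.
$$
Multiply by $9$ and substitute $3\kappa=-[k]$ and $9\dot\kappa=3[kp]+[k][p]$ to obtain $E(p,k)=0$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main} for compact $G$]
Both parentheses in \eqref{cubic} vanish when $k_j=-ip_j$ for all $j$. So we have the polynomial identity
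\begin{equation}\label{key}
E(p,-ip)=-3i\,\big(3[p^3]+2[p][p^2]\big)\,.
\end{equation}
Suppose that $M$ is biharmonic and not minimal, and take an arc as in Proposition~\ref{reduction}.

\smallskip
\emph{Step 1: complex coordinates.} The function $w_j(z)$ is a constant multiple of $z-a_j\bar z$, where $a_j=e^{2\pi ij/d}$. Put
$$
t=\frac{z}{\bar z}\,,\qquad u=\frac{\dot{\bar z}}{\dot z}\,,\qquad q_j(t)=\frac{t^d-1}{t-a_j}\,,\qquad \mu=\frac{\dot z}{\bar z\,(t^d-1)}\,.
$$
The arc avoids the lines $w_j=0$, so $\mu$ is finite and nonzero. From \eqref{pk} and \eqref{trace} we get
\begin{alignat}{2}
p_j&=\mu\,(1-a_ju)\,q_j\,,&\qquad k_j&=-i\mu\,(1+a_ju)\,q_j\,,\label{pk-complex}\\
\dot t&=\mu\,(t^d-1)(1-tu)\,,&\qquad \dot u&=-2i\kappa u=\tfrac23\,\mu\,u\,[(1+au)q]\,.\label{flow}
\end{alignat}
In particular $\dot u\neq0$. Moreover, $d/ds$ acts on polynomials in $t,u$ as $\mu D$, where $D$ is the polynomial vector field
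$$
D=(t^d-1)(1-tu)\,\frac{\partial}{\partial t}+\frac23\,u\,[(1+au)q]\,\frac{\partial}{\partial u}\,.
$$

\smallskip
\emph{Step 2: the cubic at $u=0$.} Since $E$ is homogeneous, \eqref{pk-complex} shows that the polynomial
\begin{equation}\label{F}
F=E\big((1-au)q\,,\,-i(1+au)q\big)
\end{equation}
in $t,u$ vanishes along the arc. Each $q_j$ is monic of degree $d-1$, so $\deg_tF\leq3d-3$. By \eqref{key},
$$
F(t,0)=-3i\,\big(3[q^3]+2[q][q^2]\big)\,.
$$
This has two consequences.
\begin{itemize}
\item[(i)] \emph{The degree of $F$ in $t$ does not drop at $u=0$.} Indeed, the coefficient of $t^{3d-3}$ in $F(t,0)$ is $-3i(3N+2N^2)\neq0$, where $N=\sum_jm_j$.
\item[(ii)] \emph{$F(t,0)$ is prime to $t^d-1$.} Indeed, $q_l(a_j)=0$ exactly when $l\neq j$, so $F(a_j,0)=-3i(3m_j+2m_j^2)\,q_j(a_j)^3\neq0$.
\end{itemize}

\smallskip
\emph{Step 3: divisibility.} After shortening the arc, we may assume that one irreducible factor $\Phi\in\C[t,u]$ of $F$ vanishes along it. Then so does $D\Phi$, and because $\dot u\neq0$ these two polynomials have infinitely many common zeros. Coprime polynomials in two variables have only finitely many \cite[Section~1.6]{Fulton}. Therefore $\Phi$ divides $D\Phi$.

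Set $u=0$ in this relation: $\phi(t)=\Phi(t,0)$ divides $(t^d-1)\,\phi'(t)$. As a factor of $F(t,0)$, the polynomial $\phi$ is prime to $t^d-1$ by (ii). So $\phi$ divides $\phi'$, and is a nonzero constant. By (i), the degree in $t$ of a factor of $F$ cannot drop at $u=0$. Hence $\deg_t\Phi=0$, that is, $\Phi$ is a nonzero polynomial in $u$ alone. Since it vanishes along the arc, this contradicts $\dot u\neq0$.
\end{proof}

\begin{remark}
On a real curve $|u|=1$. The value $u=0$ represents the isotropic direction $\dot x-i\dot y=0$, and we have substituted it only into polynomial identities. Geometrically, the line $u=0$ is invariant under $D$. Another invariant algebraic curve can therefore meet it only at infinity or at the zeros $t=a_j$ of $D$, and (i) and (ii) say that the curve $F=0$ misses all these points.
\end{remark}

\begin{example}
For the action of $U(5)$ on $\R^{20}$, which is the example worked out in \cite{MOR}, we have $d=4$, $m_0=m_2=5$ and $m_1=m_3=4$. Then
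$$
F(t,0)=-3i\,\big(702\,t^9+324\,t^7+2616\,t^5+348\,t^3+170\,t\big)\,.
$$
In agreement with (i) and (ii), the polynomial in parentheses has degree $9$ and takes the values $\pm65\cdot4^3$ at $t=\pm1$ and $\pm44\cdot4^3\,i$ at $t=\pm i$.
\end{example}

\section{Noncompact groups}\label{noncompact}

For noncompact $G$ the description (a), (b) is not available. We cover this case by an argument which does not use the group, and which therefore also reproves the Euclidean hypersurface theorem of \cite{Wang,FHY}.

We use the following known consequence of the Gauss and Codazzi equations (\cite[Proposition~3.3]{FHZ}; see also \cite[Proposition~4.7]{KU} and \cite[Section~2]{Wang}). \emph{On a nonminimal biharmonic hypersurface of $\R^n$, $n\geq3$, there is an integral curve of $\grad f/|\grad f|$ along which $\kappa=-f/2$ and certain smooth real functions $p_j,k_j$, $1\leq j\leq n-2$, satisfy \eqref{system}, \eqref{trace} and \eqref{second}, with all $m_j=1$.} As in Proposition~\ref{reduction}, it follows that $E(p,k)=0$.

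\begin{proof}[Proof of Theorem~\ref{main} for arbitrary $G$]
Suppose that such functions exist near $s=0$, and let $z(s)$ be a unit speed plane curve with curvature $\kappa$. Let $w$ be a real affine function with $w(z(0))=1$. The functions $dw(\dot z)/w(z)$ and $-dw(i\dot z)/w(z)$ solve \eqref{system}, and their initial values can be prescribed by the choice of $dw$. By uniqueness, each pair $(p_j,k_j)$ arises in this way from an affine function $w_j$.

Discard the constant $w_j$, for which $p_j=k_j=0$; by \eqref{trace}, some remain. Collect equal ones, so that there are $d\geq1$ distinct functions with multiplicities $m_j$. They are constant multiples of distinct polynomials $\ell_j=z-a_j\zeta+c_j$, where $\zeta=\bar z$ and $a_j,c_j\in\C$. With $u$ as before, put
$$
L=\prod_j\ell_j\,,\qquad q_j=\frac{L}{\ell_j}\,,\qquad \mu=\frac{\dot z}{L}\,.
$$
Then \eqref{pk-complex} holds, and \eqref{F} defines a polynomial $F\in\C[z,\zeta,u]$ which vanishes along the arc $s\mapsto(z,\zeta,u)$. Also $\dot u\neq0$ and $d/ds=\mu D$, where now
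$$
D=L\Big(\frac{\partial}{\partial z}+u\,\frac{\partial}{\partial\zeta}\Big)+\frac23\,u\,[(1+au)q]\,\frac{\partial}{\partial u}\,.
$$
As in Step~2, $F$ has degree at most $3d-3$ in $(z,\zeta)$, while $F|_{u=0}$ contains the monomial $z^{3d-3}$ and is prime to $L$. The arc solves an analytic differential equation, so its Zariski closure $Z\subset\{F=0\}$ is irreducible. It is a surface or a curve.

If $Z$ is a surface, it is defined by an irreducible polynomial $\Phi$ which divides $F$ and $D\Phi$. As in Step~3, $\phi=\Phi|_{u=0}$ divides $\partial\phi/\partial z$, so it depends only on $\zeta$. It divides $F|_{u=0}$, whose leading coefficient in $z$ is a nonzero constant, so $\phi$ is constant. The degree of $F$ in $(z,\zeta)$ does not drop at $u=0$, so $\Phi$ depends only on $u$. This contradicts $\dot u\neq0$.

If $Z$ is a curve, then $z,\zeta,u$ are meromorphic functions on its compact Riemann surface. The relations
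$$
d\ell_j=(1-a_ju)\,dz\,,\qquad \frac{du}{u}=\frac23\sum_jm_j(1+a_ju)\,\frac{dz}{\ell_j}
$$
hold along the arc, and hence everywhere. The nonconstant function $u$ has a zero. Let $\tau$ be a local coordinate centred there, let $z'=dz/d\tau$, and let $e_j\in\mathbb Z$ be the order of $\ell_j$ at $\tau=0$. By the first relation, $\tau z'/\ell_j\to e_j$ as $\tau\to0$. In particular, all the nonzero $e_j$ are equal to the order of $\tau z'$. By the second relation, $\frac23[e]$ is the order of $u$, which is positive. Thus the $e_j$ are nonnegative and not all zero. But letting $\tau\to0$ in $(\tau z'/L)^3F=0$ gives $E(e,-ie)=0$, which contradicts \eqref{key}.
\end{proof}

\end{document}
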